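\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\title[Sharp nonexistence criteria in bounded domains]{Sharp nonexistence criteria for quasilinear parabolic inequalities with a potential in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative global solutions of $\partial_tu-\Delta_pu\ge Vu^q$ in a bounded domain, for $p>1$ and $q>\max\{p-1,1\}$. For arbitrary domains and time-dependent potentials we prove nonexistence under a single integral condition, which is strictly weaker than the hypotheses of Meglioli, Monticelli and Punzo. For $C^2$ domains and time-independent potentials we give an explicit necessary and sufficient condition for existence. In particular, if $V=F(d)$, where $d$ is the distance to the boundary, a nontrivial solution exists exactly when $\int_0^1r^qF(r)\,dr<\infty$. For the critical potential $d^{-q-1}$, nonexistence holds in every domain.
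\end{abstract}

\maketitle

\section{Introduction}

This paper deals with nonnegative solutions of
\begin{equation}\label{P}
\partial_tu-\Delta_pu\ge Vu^q\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded connected open set, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, and
\[
p>1,\qquad q>\max\{p-1,1\},\qquad 0\le V\in L^1_{loc}(\Omega\times(0,\infty)).
\]
We write $d(x)=\operatorname{dist}(x,\partial\Omega)$. Our nonexistence results require no initial or boundary condition, so they apply in particular to the Cauchy--Dirichlet problem.

In $\R^N$, inequalities of this type are treated by the test function method of Mitidieri and Pohozaev \cite{MP}. On noncompact manifolds, nonexistence under weighted volume bounds was proved in \cite{MaMoPu} and extended to other diffusions in \cite{CGM}. Pointwise volume bounds have recently been replaced by integral conditions. This was done by Gu, Hao, Huang and Sun on graphs \cite{GHHS,GHHS2}, and by Qin and Sun for $V\equiv1$ on complete manifolds \cite{QS}. In those papers the obstruction to existence lies at spatial infinity.

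In a bounded domain the obstruction comes from the growth of $V$ at the boundary. The elliptic problem was considered in \cite{MoPu}. The work closest to ours is that of Meglioli, Monticelli and Punzo \cite{MMP}. They proved that \eqref{P} has only the trivial solution under either of two systems of space-time integral bounds, called (HP1) and (HP2), and deduced nonexistence for $V\ge cd^{-\sigma}$ with $\sigma>q+1$. For $p=2$ they also obtained existence when $\sigma<q+1$, and nonexistence when $Vd^{q+1}$ tends to infinity at the boundary. Their results do not decide the case $V=d^{-q-1}$, even for $p=2$, and contain no existence statement for $p\ne2$.

We improve these results in two ways. First, we replace (HP1) and (HP2) by the divergence of one integral (Theorem \ref{T1}). The bounds of \cite{MMP} that come from the time cutoff are dropped altogether, and so is the perturbation of the exponents of $V$. Second, when $\partial\Omega$ is of class $C^2$ and $V=V(x)$, we characterize the potentials for which a nontrivial solution exists (Theorem \ref{T3}). This covers the whole range of $p$ and $q$, and assumes only that $V$ is locally integrable. For $p=2$ the condition says that the Green potential of $Vd^q$ is at most a multiple of $d$. Criteria of that form are known for semilinear elliptic problems, see \cite{BC,KV,GSV}. For $p\neq2$ we are not aware of such a characterization, even in the stationary case.

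To prove Theorem \ref{T1} we compare $u$ with a solution $h$ of the homogeneous equation, which must lose mass through $\partial\Omega$. We bound $\iint Vh^q$ by a time-dependent version of the Picone argument of \cite{GHHS}. Theorem \ref{T3} rests on an estimate for $u/d$, obtained by testing against an explicit kernel of the $p$-Laplacian linearized at $d$. Away from the boundary we use the ideas and results of Kilpel\"ainen and Mal\'y \cite{KM}.

Section \ref{S2} contains the statements and Section \ref{S3} the preliminary material. Time-dependent potentials are treated in Section \ref{S4}. The boundary estimate is proved in Section \ref{S5}, and Theorem \ref{T3} in Sections \ref{S6} and \ref{S7}. Its corollaries are derived in Section \ref{S8}.

\section{Statements of the main results}\label{S2}

Set
\[
\gamma:=\frac{q-p+1}{p-1},\qquad \Sigma_r:=\{x\in\Omega:\ r<d(x)<2r\}.
\]
With the conventions $0^{-1/\gamma}=\infty$ and $\infty^{-\gamma}=0$, our hypothesis is the following.
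\begin{itemize}
\item[(H)] For every open interval $J\subset(0,\infty)$ and every small $r_0>0$,
\[
\int_J\int_0^{r_0}r^{\frac{pq}{p-1}-1}\Big(\int_{\Sigma_r}V(x,t)^{-1/\gamma}\,dx\Big)^{-\gamma}dr\,dt=\infty .
\]
\end{itemize}

\begin{theorem}\label{T1}
Let $\Omega$ be any bounded domain and assume {\rm(H)}. Then every nonnegative solution of \eqref{P} vanishes a.e.
\end{theorem}

To compare with \cite{MMP}, let $\theta_1,\theta_2\ge1$ and
$E_\delta=\{(x,t):d(x)^{-\theta_2}+t^{\theta_1}\le\delta^{-\theta_2}\}$. Each of (HP1) and (HP2) requires, among other things, that for all small $\delta,\varepsilon>0$
\begin{equation}\label{HP}
\iint_{E_{\delta/2}\setminus E_\delta}d^{-(\theta_2+1)p\left(\frac q{q-p+1}-\varepsilon\right)}V^{-\frac1\gamma+\varepsilon}\,dx\,dt
\le C\delta^{-\frac{pq\theta_2}{q-p+1}-C_0\varepsilon}|\log\delta|^{1/\gamma}.
\end{equation}

\begin{corollary}\label{C1}
Condition \eqref{HP} alone implies {\rm(H)}. Hence Theorem \ref{T1} contains \cite[Theorems 2.1 and 2.2]{MMP}.
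\end{corollary}

The inclusion is strict. If $|\Sigma_r|\le Cr$, then (H) holds whenever, near $\partial\Omega$,
\[
V(x,t)\ge \frac{g(t)}{d^{q+1}\,|\log d|\,\log|\log d|}
\]
with an arbitrary measurable $g>0$. In smooth domains the negative power of $V$ can also be removed.

\begin{theorem}\label{T2}
Let $\partial\Omega$ be of class $C^2$. If $\int_J\int_\Omega Vd^q\,dx\,dt=\infty$ for every open interval $J\subset(0,\infty)$, then every nonnegative solution of \eqref{P} vanishes a.e.
\end{theorem}

\subsection{A characterization for time-independent potentials}
For $0\le V\in L^1_{loc}(\Omega)$ define
\begin{align*}
\mathcal P(V)&:=\sup_{\xi\in\partial\Omega}\int_\Omega\frac{V(y)\,d(y)^{q+1}}{|y-\xi|^N}\,dy,\\
\mathcal W(V)&:=\sup_{x\in\Omega}\ d(x)^{\gamma}\int_0^{d(x)/2}\Big(r^{p-N}\int_{B_r(x)}V\,dy\Big)^{\frac1{p-1}}\frac{dr}r .
\end{align*}

\begin{theorem}\label{T3}
Let $\partial\Omega$ be of class $C^2$ and $0\le V\in L^1_{loc}(\Omega)$. The following are equivalent:
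\begin{itemize}
\item[(i)] \eqref{P} has a nontrivial nonnegative solution;
\item[(ii)] $\mathcal P(V)<\infty$ and $\mathcal W(V)<\infty$;
\item[(iii)] \eqref{P} has a stationary solution $u\in W^{1,p}_0(\Omega)$ with $cd\le u\le Cd$ for some $c,C>0$.
\end{itemize}
\end{theorem}

The function in (iii) is a weak solution in the sense of \cite[Definition 3.1]{MMP} for every initial datum $0\le u_0\le cd$.

\begin{corollary}\label{C2}
Let $\partial\Omega$ be of class $C^2$ and $V=F(d)$, where $F\ge0$ is a locally bounded Borel function on $(0,\infty)$. Then \eqref{P} has a nontrivial nonnegative solution if and only if $\int_0^1r^qF(r)\,dr<\infty$.
\end{corollary}

For monotone $F$, the nonexistence part needs no assumption on the domain.

\begin{corollary}\label{C3}
Let $\Omega\ne\R^N$ be any open set, possibly unbounded. Suppose that $V(x,t)\ge g(t)F(d(x))$, where $g$ is positive and continuous on $(0,\infty)$, $F\ge0$ is nonincreasing, and $\int_0^1r^qF(r)\,dr=\infty$. Then every nonnegative solution of \eqref{P} vanishes a.e. In particular, this holds if $V\ge cd^{-q-1}$ with $c>0$.
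\end{corollary}

\begin{remark}
Neither condition in {\rm(ii)} implies the other. The potential $d^{-q-1}$ has $\mathcal W<\infty=\mathcal P$. For $p<N$ and $x_0\in\Omega$, the potential $|x-x_0|^{-p}$ has $\mathcal P<\infty=\mathcal W$. For general time-dependent potentials, Theorems \ref{T1} and \ref{T2} give sufficient conditions only, and we do not claim a characterization.
\end{remark}

\section{Preliminaries}\label{S3}

We write $A(\zeta)=|\zeta|^{p-2}\zeta$ and $p'=p/(p-1)$. Infima and pointwise inequalities are understood almost everywhere.

\begin{definition}
A solution in $\Omega\times J$, where $J$ is an open interval, is a function $0\le u\in W^{1,p}_{loc}(\Omega\times J)$ with $Vu^q\in L^1_{loc}(\Omega\times J)$ that satisfies $\partial_tu-\Delta_pu\ge Vu^q$ in the sense of distributions. A solution of \eqref{P} is one with $J=(0,\infty)$.
\end{definition}

This class contains the weak solutions of \cite{MMP}. We take the representative that is continuous in $t$ with values in $L^1_{loc}(\Omega)$. By mollification, for a.e.\ $t$,
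\begin{equation}\label{slice}
\int_\Omega Vu^q\varphi\le\int_\Omega u_t\varphi+\int_\Omega A(\nabla u)\cdot\nabla\varphi
\end{equation}
for all bounded $0\le\varphi\in W^{1,p}(\Omega)$ with compact support in $\Omega$.

We use comparison in the following form. Let $w$ be bounded with $w_t\in L^1_{loc}$, and suppose that $\varphi=(w-u)_+$ is supported in a fixed compact subset of $\Omega$ and is admissible in \eqref{slice}. If $\int w_t\varphi+\int A(\nabla w)\cdot\nabla\varphi\le\int Vu^q\varphi$ for a.e.\ $t$, then $\frac d{dt}\int\varphi^2\le0$ by the monotonicity of $A$. Thus the inequality $w\le u$ propagates forward in time.

We shall need the following known results.

\smallskip
\noindent(K1) \emph{Weak Harnack inequality} \cite{Tr}. There are $\sigma_0>p-1$ and $C$, depending on $N,p$, such that if $0\le y\in W^{1,p}(B_{2r})$ and $-\Delta_py\ge-1$, then
$\big(\fint_{B_r}y^{\sigma_0}\big)^{1/\sigma_0}\le C(\inf_{B_r}y+r^{p'})$.

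\smallskip
\noindent(K2) \emph{Wolff potential bound} \cite[Theorem 1.6]{KM}. If $w\ge0$ is continuous and $-\Delta_pw=f\ge0$ weakly in $B_{3r}(x)$, then
\[
w(x)\le C\inf_{B_r(x)}w+C\int_0^{2r}\Big(\rho^{p-N}\int_{B_\rho(x)}f\Big)^{\frac1{p-1}}\frac{d\rho}\rho .
\]
The case $p>N$ follows from the case $p\le N$ by adding dummy variables.

\smallskip
\noindent(K3) \emph{The homogeneous flow} \cite{Br,BeCr,DB}. Let $D$ be bounded and open, and $0\le h_0\in L^\infty(D)$. The $L^2$ gradient flow of $\frac1p\int|\nabla h|^p$ on $W^{1,p}_0(D)\cap L^2(D)$, started from $h_0$ at time $t_0$, solves $h_t=\Delta_ph\in L^2(D)$ for a.e.\ $t>t_0$. It belongs to $C([t_0,\infty);L^2(D))$, satisfies $0\le h\le\sup h_0$, and is continuous in $D\times(t_0,\infty)$. The flow is a contraction in $L^\infty$. Hence, if $h_0\in W_0^{1,p}(D)$ and $|\Delta_ph_0|\le L$, then $|h_t|\le L$. In this case $t\mapsto\Delta_ph(t)$ is right continuous in $L^2(D)$ \cite[Th\'eor\`eme 3.1]{Br}.

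If $D_n\uparrow D$, the resolvents of the corresponding functionals converge, since $C_c^\infty(D)$ is dense in $W^{1,p}_0(D)\cap L^2(D)$. So the flows in $D_n$ with a common compactly supported datum converge in $L^2$ to the flow in $D$, locally uniformly in time \cite[Th\'eor\`eme 3.16]{Br}.

\smallskip
\noindent(K4) If $\partial\Omega\in C^2$, $w\in W^{1,p}_0(\Omega)$ and $1\le-\Delta_pw\le n$, then $w$ is continuous and $cd\le w\le C_nd$, with $c>0$ independent of $n$. The bounds follow from radial barriers for interior and exterior tangent balls.

\smallskip
\noindent(K5) \emph{Improved Poincar\'e inequality} \cite{BS}. If $D$ is a bounded Lipschitz domain and $0\le g\in W^{1,1}_{loc}(D)$ vanishes on at least half of $D$, then $\int_Dg\le C\int_D\operatorname{dist}(\cdot,\partial D)|\nabla g|$. The constant is invariant under dilations and uniform under uniformly bi-Lipschitz changes of variables.

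\begin{lemma}\label{Lgrad}
Let $L>0$ and let $0\le y\in W^{1,p}(B_{8r})$ satisfy $-\Delta_py\ge-L$. Then
\[
\int_{B_{2r}}\big(r^{-1}|\nabla y|^{p-1}+r^{-p}y^{p-1}\big)\le Cr^N\Big(r^{-p}\inf_{B_r}y^{p-1}+L\Big).
\]
\end{lemma}

\begin{proof}
By scaling, and replacing $y$ with $y+1$, we may assume $r=L=1$ and $y\ge1$. Put $m=\inf_{B_1}y$, and fix $0<\theta<p-1$ with $(1+\theta)(p-1)\le\sigma_0$. Test with $y^{-\theta}\chi^p$, where $\chi\in C_c^\infty(B_4)$ is a cutoff equal to $1$ on $B_2$. Young's inequality and (K1) give
\[
\int_{B_2}|\nabla y|^py^{-1-\theta}\le C\int_{B_4}y^{p-1-\theta}\le Cm^{p-1-\theta}.
\]
By H\"older's inequality and (K1),
\[
\int_{B_2}|\nabla y|^{p-1}\le Cm^{(p-1-\theta)/p'}\Big(\int_{B_2}y^{(1+\theta)(p-1)}\Big)^{1/p}\le Cm^{p-1}.
\]
The term $y^{p-1}$ is bounded directly by (K1).
\end{proof}

The spatial part of the next proof is the continuous form of the Picone inequality in \cite{GHHS}.

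\begin{lemma}\label{Lpic}
Let $u$ solve \eqref{P}, let $D\Subset\Omega$ be open and $J\Subset(0,\infty)$ an interval. Let $h$ be bounded, with $0\le h\le u$ and $|h_t|+|\Delta_ph|\le L$ in $D\times J$, and $h(t)\in W^{1,p}_0(D)$ for a.e.\ $t$. Then
\[
\int_J\int_DVh^q\le C(p,q)\,|D|\,\big(\sup h+L|J|\big).
\]
\end{lemma}

\begin{proof}
For $\delta,\varepsilon\in(0,1)$ set $y=h/(u+\delta)\in[0,1]$ and
\[
\Psi(y)=(y^q-\varepsilon)_+,\qquad\Theta(y)=\int_0^y\sigma^{1-p}\Psi'(\sigma)\,d\sigma,\qquad H(y)=\int_0^y\sigma^{-2}\Psi(\sigma)\,d\sigma.
\]
These functions are Lipschitz on $[0,1]$ and vanish near $0$. Moreover $0\le\Theta\le\frac q{q-p+1}$ and $0\le H\le\frac1{q-1}$. Take $\varphi=\Psi(y)$ in \eqref{slice}. Since $(u+\delta)\nabla y=\nabla h-y\nabla u$, the monotonicity of $A$ gives
\[
A(\nabla u)\cdot\nabla\Psi(y)=A(y\nabla u)\cdot\nabla\Theta(y)\le A(\nabla h)\cdot\nabla\Theta(y).
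\]
The integral of the last term over $D$ equals $-\int_D\Theta(y)\Delta_ph\le CL|D|$. For the time derivative we have
\[
u_t\Psi(y)=h_t\big(H(y)+\Psi(y)/y\big)-\partial_t\big(hH(y)\big).
\]
Integrating over $D\times J$, we get $\iint Vu^q\Psi(y)\le C|D|(\sup h+L|J|)$. Now let $\varepsilon,\delta\to0$.
\end{proof}

\begin{lemma}\label{Lhardy}
Let $V=V(x)$ and let $u$ be a solution in $\Omega\times J$. Let $0\le\phi\in W^{1,p}(\Omega)$ be bounded, with $\{\phi>\delta\}\Subset\Omega$ for all $\delta>0$. If $\phi\le u$ in $\Omega\times J$, then
\[
\int_\Omega V\phi^{q+1}\le C(p,q)\int_\Omega\big(|\nabla\phi|^p+|J|^{-1}\phi^2\big).
\]
\end{lemma}

\begin{proof}
Replacing $\phi$ with $(\phi-\delta)_+$, we may assume that $\phi$ has compact support and that $u\ge\delta$ where $\phi>0$. Take $\varphi=\phi^{q+1}u^{-q}$ in \eqref{slice}. With $y=\phi/u\le1$, Young's inequality gives
\[
A(\nabla u)\cdot\nabla\varphi\le(q+1)y^q|\nabla u|^{p-1}|\nabla\phi|-qy^{q+1}|\nabla u|^p\le Cy^{q-p+1}|\nabla\phi|^p\le C|\nabla\phi|^p.
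\]
Also $u_t\varphi=-\frac1{q-1}\partial_t(\phi^2y^{q-1})$. Integration over $J$ concludes the proof.
\end{proof}

We shall use the Hopf-type barrier
\[
\Phi(x)=\int_{|x|}^1(se^{-4Ns})^{\frac1{p-1}}ds\quad\text{for }|x|\le1,
\]
extended by zero. In $B_1$ it is comparable to $1-|x|$, and $A(\nabla\Phi)=-xe^{-4N|x|}$. Hence $\Delta_p\Phi$ is bounded in $B_1$, and
\begin{equation}\label{bar}
\Delta_p\Phi=N(4|x|-1)e^{-4N|x|}\ge Ne^{-4N}\qquad\text{for }\tfrac12\le|x|<1.
\end{equation}

\begin{lemma}\label{Lhopf}
Let $u$ be a nontrivial solution of \eqref{P}.
\begin{itemize}
\item[(a)] There are $t_0,c>0$ and a ball $B_\rho(x_0)\Subset\Omega$ on which $u(\cdot,t_0)\ge c$.
\item[(b)] If $\partial\Omega\in C^2$, there are $\ell>0$ and an open interval $J\Subset(0,\infty)$ such that $u\ge\ell d$ in $\Omega\times J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $t_1>0$ and a ball $B\Subset\Omega$ in which $u(\cdot,t_1)\not\equiv0$. The flow in $B$ with datum $\min\{u(\cdot,t_1),1\}$ lies below $u$. It is continuous for $t>t_1$ and not identically zero.

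(b) After decreasing $\rho$, we may assume that $x_0$ can be joined to every $y\in\Omega_\rho:=\{d\ge\rho\}$ by a path in $\Omega_\rho$ of uniformly bounded length. We may also assume that $\sup_{y\in\Omega_\rho}(\rho-|x-y|)\ge\min\{d(x),\rho\}$ for all $x\in\Omega$. By \eqref{bar} there are $k,c_1>0$ such that
\[
k\Phi+\rho^{-p}\Delta_p\Phi\ge c_1\quad\text{in }B_1.
\]
Parametrize the path as $X(s)$, with $X(0)=x_0$, $\rho^{-1}|\dot X|\sup|\nabla\Phi|\le c_1$, and $X(s)=y$ for $s\ge s_1$. The number $s_1$ can be taken independent of $y$. Let $\alpha(s)=ce^{-ks}/\Phi(0)$, introduce the time $t=t_0+\int_0^s\alpha^{2-p}$, and put
\[
w(x,t)=\alpha(s)\,\Phi\big((x-X(s))/\rho\big).
\]
Where $w>0$ we have
\[
w_t-\Delta_pw=-\alpha^{p-1}\big(k\Phi+\rho^{-1}\nabla\Phi\cdot\dot X+\rho^{-p}\Delta_p\Phi\big)\le0.
\]
Comparing $u$ with $w-\delta$ and letting $\delta\to0$, we find $u\ge w$. Thus $u\ge c_2(\rho-|x-y|)$ for all $y\in\Omega_\rho$ and $s_1<s<s_1+1$, with $c_2>0$ independent of $y$. This proves (b).
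\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u$ is nontrivial, and take $t_0,x_0,\rho$ from Lemma \ref{Lhopf}(a). For small $c_0>0$, the function
\[
h_0(x)=c_0\int_{|x-x_0|}^\infty\big(s(\rho-s)_+\big)^{\frac1{p-1}}ds
\]
lies below $u(\cdot,t_0)$. It has compact support, and $L:=\|\Delta_ph_0\|_\infty$ is finite because $A(\nabla h_0)$ is Lipschitz. Let $h$ and $h_n$ be the flows starting from $h_0$ at time $t_0$, in $\Omega$ and in open sets $D_n\Subset\Omega$ with $D_n\uparrow\Omega$, respectively. By comparison $h_n\le u$. Lemma \ref{Lpic}, (K3) and Fatou's lemma give
\begin{equation}\label{Vh}
\int_{t_0}^T\int_\Omega Vh^q<\infty\qquad\text{for every }T>t_0.
\end{equation}

We claim that $h$ loses mass. By Poincar\'e's inequality,
\[
\frac12\frac d{dt}\int_\Omega h^2=-\int_\Omega|\nabla h|^p\le-c\Big(\int_\Omega h\Big)^p.
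\]
If $\int_\Omega h$ were nondecreasing, $\int_\Omega h^2$ would become negative. Hence $-\int_\Omega\Delta_ph>0$ at some time. By right continuity there are $m>0$ and a bounded open interval $J\subset(t_0,\infty)$ on which $-\int_\Omega\Delta_ph\ge m$.

Let $\chi_r$ be a piecewise linear function of $d$, equal to $0$ for $d\le4r/3$ and to $1$ for $d\ge5r/3$. For a.e.\ $t\in J$,
\[
m-L|\{d<2r\}|\le\int_\Omega A(\nabla h)\cdot\nabla\chi_r\le\frac3r\int_{\{4r/3\le d\le5r/3\}}|\nabla h|^{p-1}.
\]
Cover the last set by balls of radius $r/8$, centered in it and with bounded overlap. These balls lie in $\Sigma_r$. Applying Lemma \ref{Lgrad} to each of them, we obtain
\[
m\le Cr^{-p}\int_{\Sigma_r}h^{p-1}+CL\,|\{x\in\Omega:d(x)<2r\}|.
\]
The last term tends to $0$ with $r$, because $|\Omega|<\infty$. So there are $r_0,c>0$ such that, for $r<r_0$ and a.e.\ $t\in J$,
\[
cr^p\le\int_{\Sigma_r}h^{p-1}\le\Big(\int_{\Sigma_r}Vh^q\Big)^{\frac{p-1}q}\Big(\int_{\Sigma_r}V^{-1/\gamma}\Big)^{\frac{q-p+1}q}.
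\]
Therefore
\[
r^{\frac{pq}{p-1}}\Big(\int_{\Sigma_r}V^{-1/\gamma}\Big)^{-\gamma}\le C\int_{\Sigma_r}Vh^q.
\]
Integrate with respect to $dt\,dr/r$. Since $\int_0^\infty\mathbf 1_{\Sigma_r}(x)\,dr/r=\log2$, the right-hand side has finite integral by \eqref{Vh}. This contradicts (H).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Fatou's lemma, \eqref{HP} holds with $\varepsilon=0$. Fix an interval $J\subset(0,T)$. For small $r$ we have $\Sigma_r\times J\subset E_{r/2}\setminus E_{2r}$. Using \eqref{HP} with $\delta=r$ and $\delta=2r$, we get
\[
\int_J\int_{\Sigma_r}V^{-1/\gamma}\le Cr^{\frac{pq}{q-p+1}}|\log r|^{1/\gamma}.
\]
By Jensen's inequality,
\[
\int_J\Big(\int_{\Sigma_r}V^{-1/\gamma}dx\Big)^{-\gamma}dt\ge c\,r^{-\frac{pq}{p-1}}|\log r|^{-1}.
\]
Since $\int_0dr/(r|\log r|)$ diverges, (H) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $u$ is nontrivial, then $u\ge\ell d$ in some $\Omega\times J$ by Lemma \ref{Lhopf}(b). Let $w_n$ solve $-\Delta_pw_n=1$ in $\{d>1/n\}$ with zero boundary values. Then $w_n$ increases to the solution $w$ of the same problem in $\Omega$, and $cd\le w\le Cd$ by (K4). Lemma \ref{Lpic} with $h=\ell w_n/C$ yields $\int_J\int_\Omega Vd^q<\infty$, a contradiction.
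\end{proof}

\section{A weighted estimate at the boundary}\label{S5}

We call $\Omega$ \emph{$\kappa$-flat} if $0\in\partial\Omega$ and the signed distance, positive in $\Omega$, is $C^2$ in $B_2$, with gradient $e_N$ at $0$ and Hessian bounded by $\kappa$. If $\partial\Omega\in C^2$ and $\xi\in\partial\Omega$, then $R^{-1}(\Omega-\xi)$ is $C_\Omega R$-flat after a rotation, for all small $R$ and uniformly in $\xi$.

In this section $\Omega$ is $\kappa$-flat with $\kappa$ small, and constants depend only on $N$ and $p$. Put $D_r=\Omega\cap B_r$ and $\nu=\nabla d$. In $D_1$ we have
\[
|\nu|=1,\qquad |\nu-e_N|\le\kappa|x|,\qquad |d-x_N|\le\kappa|x|^2,\qquad d\le|x|,
\]
and $d$ grows with unit speed along the straight lines in the direction $\nu$. Let
\[
a=DA(\nu)=I+(p-2)\,\nu\otimes\nu,\qquad a_0=a(0).
\]
For $0<\delta\le1/4$ define
\[
Q=x\cdot a_0^{-1}x+\delta^2,\qquad\Gamma=Q^{-N/2},\qquad G=d\,\Gamma .
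\]
Then $|\nabla G|\le C\Gamma$, $G\le Cd|x|^{-N}$ and $\int_{D_1}G\le C$. We claim that
\begin{equation}\label{kernel}
-\dv(d^2a\nabla\Gamma)=k+O(\kappa G),\qquad k:=N(N+2)\,\delta^2d^2Q^{-\frac N2-2}.
\end{equation}
Indeed, since $a\nu=(p-1)\nu$,
\[
\dv(d^2a\nabla\Gamma)=d^2a:D^2\Gamma+2(p-1)d\,\nu\cdot\nabla\Gamma+d^2(\dv a)\cdot\nabla\Gamma,
\]
and direct differentiation gives
\begin{align*}
a_0:D^2\Gamma&=2NQ^{-\frac N2-1}-N(N+2)\delta^2Q^{-\frac N2-2},\\
(p-1)\,\nu\cdot\nabla\Gamma&=-NQ^{-\frac N2-1}\big(d+O(\kappa|x|^2)\big).
\end{align*}
The terms containing $a-a_0=O(\kappa|x|)$ and $\dv a=O(\kappa)$ are $O(\kappa G)$. This proves \eqref{kernel}.

Now let $z\in W^{1,p}(D_1)$ be such that $v=z/d$ lies between two positive constants. Set $\eta=d\nabla v$, so that $\nabla z=v\nu+\eta$, and define
\[
\E=\big(A(\nabla z)-v^{p-1}\nu\big)\cdot\eta,\qquad\mathcal R=A(\nabla z)-v^{p-1}\nu-v^{p-2}a\eta .
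\]
By the standard monotonicity inequality, $\E$ is comparable to $(v+|\eta|)^{p-2}|\eta|^2$. Moreover,
\begin{equation}\label{ER}
|\mathcal R|\le C\,\E/v,\qquad(v+|\eta|)^p\le C(\E+v^p).
\end{equation}
For $|\eta|\le v/2$ the first bound is Taylor's formula. For $|\eta|>v/2$ it follows from $|\mathcal R|\le C|\eta|^p/v$. The second bound is immediate.

Fix a cutoff $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and let $\zeta=\chi^p$. For $\lambda\in\R$ the function $\zeta Gv^\lambda$ is bounded and belongs to $W^{1,p}_0(D_1)$. Put
\[
\mathcal I_\lambda=\int_{D_1}A(\nabla z)\cdot\nabla(\zeta Gv^\lambda).
\]

\begin{lemma}\label{Lkey}
There are $\Lambda\ge1$ and $c,C>0$, depending only on $N$ and $p$, such that
\begin{align}
c\fint_{B_{\delta/2}(\delta e_N)}v^{\Lambda+p-1}&\le\mathcal I_\Lambda+C\int_{D_1}(1+\kappa G)\,v^{\Lambda+p-1},\label{up}\\
\mathcal I_{-\Lambda}+\int_{D_1}\zeta\,\Gamma v^{-\Lambda-1}\E&\le C\int_{D_1}(1+\kappa G)\,v^{-\Lambda+p-1}.\label{down}
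\end{align}
\end{lemma}

\begin{proof}
Let $s=\lambda+p-1$ and assume $|s|\ge1$. We have
\[
\nabla(Gv^\lambda)=v^\lambda\nabla G+\lambda\Gamma v^{\lambda-1}\eta,\qquad
a\eta\cdot\nabla G=(p-1)\Gamma\,\nu\cdot\eta+d\,a\eta\cdot\nabla\Gamma .
\]
Inserting the definitions of $\E$ and $\mathcal R$, we obtain the identity
\begin{equation}\label{id}
A(\nabla z)\cdot\nabla(Gv^\lambda)=\nu\cdot\nabla(Gv^s)+\frac1s\nabla(v^s)\cdot d^2a\nabla\Gamma+\lambda\Gamma v^{\lambda-1}\E+v^\lambda\mathcal R\cdot\nabla G .
\end{equation}
Multiply by $\zeta$ and integrate. In the first two terms on the right we integrate by parts. No boundary terms appear, because $v$ is bounded and each term contains a factor $d$. We have $|\Delta d|\le C\kappa$, and $\Gamma+|\nabla\Gamma|\le C$ where $\nabla\chi\neq0$. By \eqref{kernel}, these two terms therefore contribute
\[
\frac1s\int\zeta kv^s+O(Y),\qquad Y:=\int_{D_1}(1+\kappa G)v^s.
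\]
Let $X=\int\zeta\Gamma v^{\lambda-1}\E$. The third term in \eqref{id} contributes $\lambda X$, and the fourth $O(X)$ by \eqref{ER}.

The remaining part of $\mathcal I_\lambda$ is $\int Gv^\lambda A(\nabla z)\cdot\nabla\zeta$. By Young's inequality and \eqref{ER}, its modulus is at most
\[
C\int_{\{\nabla\chi\ne0\}}\Gamma v^{\lambda-1}\big(\chi^p(v+|\eta|)^p+v^p\big)\le C(X+Y).
\]
Altogether, with $C_1$ independent of $\lambda$,
\[
\Big|\mathcal I_\lambda-\frac1s\int\zeta kv^s-\lambda X\Big|\le C_1(X+Y).
\]
Choose $\Lambda=C_1+p$. For $\lambda=\Lambda$ we get \eqref{up}, because $\zeta k\ge c\delta^{-N}$ on $B_{\delta/2}(\delta e_N)$. For $\lambda=-\Lambda$ we have $s\le-1$, so the term containing $k$ is nonpositive, and we get \eqref{down}.
\end{proof}

\section{Proof of Theorem \ref{T3}: existence}\label{S6}

Clearly (iii) implies (i). In this section we assume (ii) and prove (iii).

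Let $f_n=1+\min\{Vd^q,n\}$. By (ii), uniformly in $n$, $\xi\in\partial\Omega$ and $x\in\Omega$,
\begin{equation}\label{fn}
\int_\Omega\frac{f_n\,d}{|y-\xi|^N}\,dy\le C,\qquad
\int_0^{d(x)/2}\Big(r^{p-N}\int_{B_r(x)}f_n\Big)^{\frac1{p-1}}\frac{dr}r\le Cd(x).
\end{equation}
Let $w_n\in W^{1,p}_0(\Omega)$ solve $-\Delta_pw_n=f_n$, and set $v=w_n/d$ and $K=\sup v$. By (K4), $v\ge c$ and $K<\infty$. We shall bound $K$ independently of $n$. Below, constants do not depend on $n$ or on the radius $R$.

Let $s=\Lambda+p-1\ge p$. Hardy's inequality and \eqref{fn} give
\[
\int_\Omega v^p\le C\int_\Omega|\nabla w_n|^p=C\int_\Omega f_nw_n\le CK,
\qquad\text{hence}\qquad\int_\Omega v^s\le CK^{s-p+1}=CK^\Lambda.
\]
Let $R\le 1$ be small, and suppose first that $d(x)\le R/4$. Let $\xi$ be the boundary point nearest to $x$. Apply \eqref{up} in $R^{-1}(\Omega-\xi)$ to $z(y)=w_n(\xi+Ry)/R$, with $\delta=d(x)/R$ and $\kappa=C_\Omega R$. The quotient $v$ and the first integral in \eqref{fn} are invariant under this scaling. So $\mathcal I_\Lambda\le CK^\Lambda$, and
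\begin{equation}\label{avg}
\fint_{B_{d(x)/2}(x)}v^s\le C\big(R^{-N}K^\Lambda+RK^s\big).
\end{equation}
If $d(x)>R/4$, then \eqref{avg} follows directly from the bound on $\int_\Omega v^s$.

Now (K2) with $r=d(x)/4$, together with \eqref{fn} and \eqref{avg}, gives
\[
K^s\le C\big(R^{-N}K^\Lambda+RK^s+1\big).
\]
Fix $R$ with $CR\le1/2$. Since $\Lambda<s$, it follows that $K$ is bounded uniformly in $n$.

Thus $cd\le w_n\le Cd$, and $(w_n)$ is bounded in $W^{1,p}_0(\Omega)$. Moreover,
\[
\int_\Omega\big(A(\nabla w_n)-A(\nabla w_m)\big)\cdot\nabla(w_n-w_m)\le C\int_\Omega|f_n-f_m|\,d\longrightarrow0
\]
as $n,m\to\infty$, because $Vd^{q+1}\in L^1(\Omega)$. Hence $w_n\to w$ in $W_0^{1,p}(\Omega)$, where $-\Delta_pw=1+Vd^q$ and $cd\le w\le Cd$. Since $q>p-1$, the function $u=\theta w$ satisfies
\[
-\Delta_pu\ge\theta^{p-1-q}C^{-q}Vu^q\ge Vu^q
\]
for small $\theta>0$. This proves (iii). \qed

\section{Proof of Theorem \ref{T3}: nonexistence}\label{S7}

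In this section $V=V(x)$. In view of Lemma \ref{Lhopf}(b), the implication (i)$\Rightarrow$(ii) is a consequence of the following statement, which is local in time.

\begin{proposition}\label{Pnec}
Let $\partial\Omega\in C^2$, and let $u$ be a solution in $\Omega\times J$ with $u\ge\ell d$ there, for some $\ell>0$. Then $\mathcal P(V)$ and $\mathcal W(V)$ are finite.
\end{proposition}

The proof iterates a growth lemma, which we state simultaneously in a boundary setting and in an interior one. In both, $D_r=\Omega\cap B_r$.
\begin{itemize}
\item[(B)] $\Omega$ is $\kappa_0$-flat, $\ b=d$, and $\ \omega(r)=r^{-N}\int_{D_r}Vd^{q+1}$.
\item[(I)] $\overline{B_1}\subset\Omega$, $\ b=1$, and $\ \omega(r)=\big(r^{p-N}\int_{B_r}V\big)^{1/(p-1)}$.
\end{itemize}

\begin{lemma}\label{Lgrow}
There are $\kappa_0,M>0$ and $\tau\ge1$, depending only on $N,p,q$, with the following property. In either setting, let $u$ be a solution in $\Omega\times(0,T)$, where $T>\tau$, and let $u\ge b$ in $D_1\times(0,T)$. Then $\omega(r)\le M$ for $r\le1/2$. Moreover, for $0<\rho<1/8$,
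\[
\int_\rho^{1/8}\omega(r)\,\frac{dr}r\ge M\quad\Longrightarrow\quad u\ge2b\ \text{ in }D_\rho\times(\tau,T).
\]
\end{lemma}

\begin{proof}
Let $\chi_r$ be a cutoff supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\chi_r|\le C/r$. The bound on $\omega$ is Lemma \ref{Lhardy} with $\phi=b\chi_r$.

For the implication, we construct a function $z(x)$ with $u\ge z$ in $D_1\times(\tau,T)$, and we show that
\begin{equation}\label{goal}
\text{if $z\ge2b$ fails in $D_\rho$, then}\quad\int_\rho^{1/8}\omega(r)\,\frac{dr}r\le C_*(N,p,q).
\end{equation}
It then suffices to take $M>C_*$. We may assume that $V$ is bounded. Indeed, $u$ is also a solution with potential $\min\{V,n\}$, and for large $n$ the corresponding integral still exceeds $C_*$.

\smallskip
\emph{Step 1: a stationary minorant.}
Let $\underline z=(d+d^2)/2$ in case (B) and $\underline z=(1+|x|^{p'})/2$ in case (I). Then $b/2\le\underline z\le b$ in $D_1$. In case (B),
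\[
\Delta_p\underline z=(p-1)(\tfrac12+d)^{p-2}+(\tfrac12+d)^{p-1}\Delta d,
\]
while in case (I) $\Delta_p\underline z$ is a positive constant. So, for small $\kappa_0$, there is $\varepsilon=\varepsilon(N,p)\in(0,1]$ such that $\Delta_p\underline z\ge\varepsilon$.

Let $K=K(N,p)\ge8$ be the constant chosen in Step 2. Decrease $\kappa_0$ so that $|\Delta_p(Kb)|\le\varepsilon$ in $D_1$, and put
\[
\tau=K/\varepsilon,\qquad\beta(v)=\min\{1,(K-v)_+\}.
\]
By minimizing a convex functional we find a solution of
\begin{equation}\label{z}
-\Delta_pz=Vb^q\beta(z/b)-\varepsilon\quad\text{in }D_1,\qquad z-b\in W^{1,p}_0(D_1).
\end{equation}
Testing with $(\underline z-z)_+$ and $(z-Kb)_+$ shows that $v:=z/b$ satisfies $1/2\le v\le K$.

Fix $t_1\in(0,T-\tau)$, and for $t_1\le t<t_1+\tau$ set
\[
w=z-K+\varepsilon(t-t_1).
\]
Then $w\le0$ at $t=t_1$, and $w_t-\Delta_pw\le Vb^q\le Vu^q$ in $D_1$. The function $(w-u)_+$ is at most $(z-b)_+$. It also vanishes near $\partial\Omega$, uniformly for $t$ away from $t_1+\tau$, since $z\le Kb$. It therefore belongs to $W^{1,p}_0(D_1)$ and its extension by zero is admissible in \eqref{slice}. By comparison $u\ge w$, and so $u(\cdot,t_1+\tau)\ge z$. As $t_1$ is arbitrary, $u\ge z$ in $D_1\times(\tau,T)$.

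\smallskip
\emph{Step 2: choice of $K$.}
We claim that in case (B), if $K$ is large and $r\le1/4$, then
\begin{equation}\label{median}
|\{v>K/4\}\cap D_r|>\tfrac12|D_r|\quad\Longrightarrow\quad z\ge2d\ \text{ in }D_{r/2}.
\end{equation}
Only the inequalities $z\ge0$ and $-\Delta_pz\ge-1$ are used, so the constants in this step do not depend on $K$.

For a small $\theta=\theta(N)>0$, the hypothesis gives $z\ge\theta Kr/4$ on a subset of $D_r\cap\{d\ge\theta r\}$ of measure at least $|D_r|/4$. Apply (K1) along a chain of boundedly many balls of radius comparable to $r$. For large $K$ we obtain
\[
z\ge(cK-C)r\ge c_1Kr\qquad\text{in }D_r\cap\{d\ge r/16\}.
\]
Now let $x\in D_{r/2}$ with $d(x)<r/16$, and put $y=x+(r/8-d(x))\nu(x)$. Then $d(y)=r/8$ and $B_{r/8}(y)\subset D_r$. In the annulus $B_{r/8}(y)\setminus B_{r/16}(y)$, compare $z$ with
\[
c_1Kr\,\Phi\big(8(\cdot-y)/r\big)/\Phi(e_N/2).
\]
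By \eqref{bar}, the $p$-Laplacian of this function is at least $cK^{p-1}/r\ge1$. Hence $z\ge c_2Kd$ in $D_{r/2}$, and \eqref{median} holds once $K$ is large. We use the same $K$ in case (I).

\smallskip
\emph{Step 3: proof of \eqref{goal} in case {\rm(B)}.}
Constants may now depend on $K$. By \eqref{z},
\[
\mathcal I_{-\Lambda}=\int_{D_1}\zeta Gv^{-\Lambda}\big(Vd^q\beta(v)-\varepsilon\big).
\]
Insert this in \eqref{down}, use $1/2\le v\le K$, and let $\delta\to0$. We find
\begin{equation}\label{energy}
\int_{D_{1/2}}\frac{Vd^{q+1}\beta(v)+\E}{|x|^N}\,dx\le C.
\end{equation}

Suppose that $z\ge2d$ fails in $D_\rho$, and let $\rho\le r\le1/8$. By \eqref{median}, $v\le K/4$ on at least half of $D_{2r}$. Let $\psi_1$ be the piecewise linear function of $v$ that rises from $0$ at $v=K/4$ to $1$ at $v=K/2$ and is constant elsewhere. The domains $r^{-1}D_{2r}$ are uniformly bi-Lipschitz to a half ball, so (K5) gives
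\[
\int_{D_{2r}}\psi_1^2\le C\int_{D_{2r}}\psi_1|\eta|\le\frac12\int_{D_{2r}}\psi_1^2+C\int_{D_{2r}}\E .
\]
In the last step we used $|\eta|^2\le C\E$ where $|\eta|\le1$, and $|\eta|\le C\E$ elsewhere. Consequently,
\begin{equation}\label{level}
|\{v>K/2\}\cap D_{2r}|\le C\int_{D_{2r}}\E .
\end{equation}
Let $\psi_2$ rise in the same way from $0$ at $v=K/2$ to $1$ at $v=K-1$, and put $\phi=d\chi_r\psi_2\le u$. By \eqref{ER},
\[
|\nabla\phi|^p+\phi^2\le C(1+\E)\,\mathbf 1_{\{v>K/2\}\cap D_{2r}}.
\]
Lemma \ref{Lhardy} and \eqref{level} then give
\[
\int_{D_r\cap\{v>K-1\}}Vd^{q+1}\le C\int_{D_{2r}}\E .
\]
Since $\beta(v)=1$ where $v\le K-1$, we conclude that
\[
\omega(r)\le Cr^{-N}\int_{D_{2r}}\big(Vd^{q+1}\beta(v)+\E\big).
\]
Integrating with respect to $dr/r$ and using Fubini's theorem and \eqref{energy}, we obtain \eqref{goal}.

\smallskip
\emph{Step 4: proof of \eqref{goal} in case {\rm(I)}.}
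Here we adapt the proof of the lower Wolff potential bound, see \cite{KM}. Let $m(r)=\inf_{B_r}z$ and suppose that $m(\rho)<2$. For $\rho\le r\le1/8$ set
\[
y=z-m(8r),\qquad g=m(r)-m(8r)+r^{p'}.
\]
Lemma \ref{Lgrad} gives
\begin{equation}\label{gr}
\int_{B_{2r}}\big(r^{-1}|\nabla z|^{p-1}+r^{-p}y^{p-1}+1\big)\le Cr^{N-p}g^{p-1}.
\end{equation}
Testing \eqref{z} with $\chi_r^p(K-z)$ and using \eqref{gr}, we get
\begin{equation}\label{gr2}
\int_{B_r\cap\{z\le K-1\}}V+\int\chi_r^p|\nabla z|^p\le Cr^{N-p}g^{p-1}.
\end{equation}
Where $z>K-1$ we have $y\ge1$, because $m(8r)<2$. So Lemma \ref{Lhardy} with $\phi=\chi_r\min\{y,1\}$, together with \eqref{gr} and \eqref{gr2}, gives
\[
\int_{B_r\cap\{z>K-1\}}V\le C\int_{B_{2r}}\big(\chi_r^p|\nabla z|^p+r^{-p}y^{p-1}+1\big)\le Cr^{N-p}g^{p-1}.
\]
Hence $\omega(r)\le C\big(m(r)-m(8r)+r^{p'}\big)$. Since $0\le m\le K$, we have
\[
\int_\rho^{1/8}\big(m(r)-m(8r)\big)\frac{dr}r\le K\log8,
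\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pnec}]
We may assume that $J=(t_0,T)$ is bounded. Place the origin either at a point $\xi\in\partial\Omega$ or at a point $x\in\Omega$, and define $D_r$, $b$, $\omega$ as in (B) or (I), respectively. Choose $R_0$ and $\ell_0$ as follows:
\[
\text{(B)}\quad R_0=\theta,\quad\ell_0=\ell;\qquad\qquad\text{(I)}\quad R_0=\theta d(x),\quad\ell_0=\ell d(x)/2.
\]
Here $\theta\in(0,1/2)$ is small and independent of the point. In both cases $u\ge\ell_0b$ in $D_{R_0}\times J$.

Suppose that $u\ge\ell_jb$ in $D_{R_j}\times(t_j,T)$, where $\ell_j=2^j\ell_0$ and $R_j\le8^{-j}R_0$. Put $\lambda=\ell_jR_j$ in case (B) and $\lambda=\ell_j$ in case (I), and let $\vartheta_j=R_j^p\lambda^{2-p}$. The function
\[
\tilde u(y,s)=\lambda^{-1}u(R_jy,\,t_j+\vartheta_js)
\]
is a solution with potential $R_j^p\lambda^{q-p+1}V(R_jy)$. The associated function $\tilde\omega$ is
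\[
\tilde\omega(r)=\ell_j^\sigma\,\omega(R_jr),\qquad\sigma=q-p+1\ \text{ in case (B)},\qquad\sigma=\gamma\ \text{ in case (I)}.
\]
We shall take $t_{j+1}=t_j+\tau\vartheta_j$. Since $p>1$, we have $\vartheta_j\le4^{-j}\vartheta_0$. Moreover, $\vartheta_0=\theta^2\ell^{2-p}$ in case (B) and $\vartheta_0=\theta^p(\ell/2)^{2-p}d(x)^2$ in case (I). So we can fix $\theta$ such that $\sum_j\tau\vartheta_j<|J|$ and the rescaled domains in case (B) are $\kappa_0$-flat. Lemma \ref{Lgrow} then applies to $\tilde u$ at every step.

If $\int_0^{R_j/8}\omega\,dr/r\le M\ell_j^{-\sigma}$, we stop. Otherwise we choose $R_{j+1}\in(0,R_j/8)$ such that
\[
\int_{R_{j+1}}^{R_j/8}\omega(r)\,\frac{dr}r=M\ell_j^{-\sigma}.
\]
The lemma gives $u\ge\ell_{j+1}b$ in $D_{R_{j+1}}\times(t_{j+1},T)$, so the construction continues. It also gives $\omega(r)\le M\ell_j^{-\sigma}$ for $r\le R_j/2$, and therefore
\[
\int_{R_{j+1}/8}^{R_j/8}\omega(r)\,\frac{dr}r\le(1+\log8)M\ell_j^{-\sigma}.
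\]
Whether or not the process stops, summation over $j$ yields
\begin{equation}\label{sum}
\int_0^{R_0/8}\omega(r)\,\frac{dr}r\le C\ell_0^{-\sigma}.
\end{equation}

In case (B), Fubini's theorem gives
\[
\int_\Omega\frac{Vd^{q+1}}{|y-\xi|^N}\,dy=N\int_0^\infty\omega(r)\,\frac{dr}r.
\]
The range $r<R_0/8$ is controlled by \eqref{sum}. The remaining range is controlled by $\int_\Omega Vd^{q+1}$, which is finite by Lemma \ref{Lhardy} with $\phi=\ell d$. Thus $\mathcal P(V)<\infty$.

In case (I), \eqref{sum} bounds the integral over $(0,\theta d(x)/8)$ by $Cd(x)^{-\gamma}$. For $\theta d(x)/8\le r\le d(x)/2$ we use
\[
\int_{B_{d(x)/2}(x)}V\le C\,\mathcal P(V)\,d(x)^{N-q-1},
\]
which gives $\omega(r)\le Cd(x)^{-\gamma}$. Thus $\mathcal W(V)<\infty$.
\end{proof}

This completes the proof of Theorem \ref{T3}.

\section{Proof of Corollaries \ref{C2} and \ref{C3}}\label{S8}

\begin{proof}[Proof of Corollary \ref{C2}]
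For small $s$, the level sets $\{d=s\}$ are uniformly $C^1$ hypersurfaces. Hence, uniformly in $\xi\in\partial\Omega$, $x$ and $r$,
\[
c\le\int_{\{d=s\}}\frac{s\,d\mathcal H^{N-1}(y)}{|y-\xi|^N}\le C,\qquad
\mathcal H^{N-1}\big(\{d=s\}\cap B_r(x)\big)\le Cr^{N-1}.
\]
By the coarea formula and the local boundedness of $F$, $\mathcal P(V)$ is finite exactly when $\int_0^1s^qF(s)\,ds$ is finite. In that case the second bound gives
\[
\int_{B_r(x)}V\le Cr^{N-1}d(x)^{-q}\qquad\text{for }r\le d(x)/2.
\]
The integral in the definition of $\mathcal W(V)$ is then at most $Cd(x)^{1-q/(p-1)}=Cd(x)^{-\gamma}$, so $\mathcal W(V)<\infty$. The result follows from Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $u$ be a nontrivial solution. The balls $B_{d(x)}(x)$, $x\in\Omega$, cover $\Omega$, so $u$ is nontrivial in $B\times(0,\infty)$ for one such ball $B$. Choose $\xi\in\partial B\cap\partial\Omega$, and let $d_B$ be the distance to $\partial B$.

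By Lemma \ref{Lhopf}(b) applied in $B$, we have $u\ge\ell d_B$ in $B\times J$ for some $J\Subset(0,\infty)$. Since $d(y)\le|y-\xi|$ and $F$ is nonincreasing, $V(y,t)\ge cF(|y-\xi|)$ in $B\times J$. Proposition \ref{Pnec}, applied in $B$ with this smaller potential, gives
\[
\int_B\frac{F(|y-\xi|)\,d_B(y)^{q+1}}{|y-\xi|^N}\,dy<\infty.
\]
The ball $B$ contains a truncated cone with vertex $\xi$ on which $d_B(y)\ge c|y-\xi|$. Integrating over this cone, we find $\int_0^1r^qF(r)\,dr<\infty$, a contradiction.
\end{proof}

\end{document}
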